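# Which Trading Networks Reach Equilibrium by Negotiation?

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the best response dynamic of Lock et al. (2025), in which the agents of a trading network negotiate by revising their offers on bilateral trades. For fully substitutable agents, almost sure convergence was known on 3-sparse networks and conjectured on all networks. We show that the conjecture fails, already for two agents and four trades, and we determine exactly where it holds. All fully substitutable markets on a network converge if and only if the network has no *doubled cycle*, a cycle of agents in which each link is carried by two trades. This covers every network without parallel trades, however dense. On all networks without a doubled cycle, the expected number of best responses is polynomial in the size of the network and linear in the range of values. On the other networks, the dynamic still converges if the efficient set of trades is unique and the step size is small.

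## 1 Introduction

In supply chains and over-the-counter markets, no auctioneer sets prices. Each participant bargains with a few partners, and a concession on one contract changes what she wants on the others. Whether such bargaining comes to rest may depend on the network as well as on preferences.

This paper settles the role of the network for the dynamic of Lock et al. (2025), which is set in the trading networks of Hatfield et al. (2013). Every trade carries a buying offer and a selling offer. A randomly chosen agent matches the offers on the trades she demands, and makes a counteroffer one step away on the rest.

Convergence of decentralized processes was established earlier for two-sided markets (Chen, Fujishige, and Yang 2016; Assadi et al. 2017). For general networks, the known results depend on sparsity. A network is *$k$-sparse* if every subgraph with at least two agents has a cut of at most $k$ trades. Lock et al. prove that markets with fully substitutable agents (FSMs) converge almost surely on 2-sparse networks. They conjecture that two-agent FSMs converge for any number of trades, which by their reduction would give convergence on all networks. Finster et al. (2026, Proposition 5.2) extend almost sure convergence to 3-sparse networks, assuming bounded offers. On arbitrary networks they show that offers approach a neighborhood of competitive prices with high probability (their Theorem 5.5).

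To our knowledge, these results leave exact convergence open even for four buyers who each trade with the same four sellers. They also give no polynomial bound on the time to termination in many-agent markets.

**Main Contributions.** We refute the conjecture with a market of one buyer, one seller and four trades (Example 2). We then show that the obstruction in this example is the only one: all FSMs on a network converge if and only if it contains no doubled cycle (Theorem 7). Networks without a doubled cycle include all 3-sparse networks and all networks with at most one trade per pair of agents. No boundedness assumption on offers is needed.

The positive result is quantitative. With $n$ agents, $m$ trades, and values and initial offers at most $V$ in absolute value, the expected number of best responses is $O(nmV+n^5m^5)$. The linear dependence on $V$ is optimal. It also improves the $O(V^2)$ bound of Lock et al. for two agents and two trades. Finally, on every network, the dynamic converges if the efficient set of trades is unique and the step size is small enough (Proposition 8).

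Our proofs do not use the reduction to two agents. They treat best responses as a monotone, $\ell_1$-nonexpansive map, using standard properties of substitutes (Gul and Stacchetti 1999; Murota 2003). The idea that such maps preserve distances on recurrent states comes from the study of their periodic orbits (Akcoglu and Krengel 1987), and Lemma 15 uses a quantitative form of it. Nonexpansiveness has also been applied to a different bargaining dynamic by Bayati et al. (2010). Squared distance is the usual potential for stochastic subgradient methods, which Finster et al. apply to trading networks.

Section 2 describes the model, Section 3 presents the results, and Section 4 concludes. Full proofs are in the appendix.

## 2 Model

A market $\mathcal M=(I,\Omega,v)$ has $n$ agents $I$ and $m\ge1$ trades $\Omega$. Each trade $\omega$ has a buyer $b(\omega)$ and a different seller $s(\omega)$. The resulting multigraph is the market's *network*, and trades between the same two agents are *parallel*. We write $\Omega_i$ for the trades of agent $i$, and set $\chi^i_\omega=1$ if she buys $\omega$ and $\chi^i_\omega=-1$ if she sells it.

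### 2.1 Preferences

Agent $i$ has a valuation $v^i:2^{\Omega_i}\to\mathbb R\cup\{-\infty\}$ with $v^i(\emptyset)=0$. At prices $p$ she demands a bundle $\Psi$ maximizing
$$u^i(\Psi,p)=v^i(\Psi)-\sum_{\omega\in\Psi}\chi^i_\omega p_\omega .$$

Following Hatfield et al. (2019), we think of each trade as an *object*, held by the buyer if the trade is executed and by the seller otherwise. Let $f^i(Y)=v^i(\Psi)$, where $Y\subseteq\Omega_i$ is the set of objects that $i$ holds under $\Psi$. Up to a term independent of $Y$, her utility is $f^i(Y)-\sum_{\omega\in Y}p_\omega$. We say that she *wants* the objects in the maximizing set.

Full substitutability is equivalent to $M^\natural$-concavity of $f^i$ (Hatfield et al. 2019; see also Fujishige and Yang 2003). We use it in this form.

**Definition 1.** Agent $i$ is *fully substitutable* (FS) if for all $Y,Y'\subseteq\Omega_i$ and $\omega\in Y\setminus Y'$ there is a set $\Phi\subseteq Y'\setminus Y$ with $|\Phi|\le1$ and
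$$f^i(Y)+f^i(Y')\le f^i\big((Y\setminus\{\omega\})\cup\Phi\big)+f^i\big((Y'\setminus\Phi)\cup\{\omega\}\big).$$
An *FSM* is a market in which all agents are FS.

As in Lock et al. and Finster et al., ties are broken by perturbing valuations. We regard the perturbation as part of $v^i$. So throughout, $v^i$ is FS and demand is unique at integer prices. This covers integer FS valuations with lexicographic tie-breaking, since that rule is a small additive perturbation and additive terms preserve FS.

### 2.2 Market Dynamic

Agent $i$ keeps an integer offer $\sigma^i_\omega$ on each of her trades, and takes her counterparts' offers as prices $p$. Her *best response* (BR) sets $\sigma^i_\omega=p_\omega$ on the trades she demands and $\sigma^i_\omega=p_\omega-\chi^i_\omega$ on the others. The step size is thus normalized to 1.

The initial offers are arbitrary and all agents start *unsatisfied*. Repeatedly, a uniformly random unsatisfied agent best responds and becomes satisfied, and every agent facing a changed offer becomes unsatisfied. The dynamic terminates when everybody is satisfied. Offers form an *equilibrium* if no agent's BR would change them.

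It is convenient to select uniformly from all $n$ agents, and to call each selection a *step*. Selecting a satisfied agent changes nothing, so this only inserts idle steps. The number of BRs is at most $n$ plus the number of steps needed to reach an equilibrium.

Offers are in the *main phase* if $\sigma^{b(\omega)}_\omega\le\sigma^{s(\omega)}_\omega\le\sigma^{b(\omega)}_\omega+1$ for all $\omega$. This holds once every agent has been selected, and it persists. In the main phase, a BR changes each offer by at most 1.

## 3 When Equilibria Emerge

Let the integer $V\ge1$ bound the absolute values of the initial offers and of all finite values $v^i(\Psi)$. Let $\rho$ be the $\ell_\infty$-distance from the initial offers to the nearest equilibrium. We begin with two agents.

**Example 2.** A buyer and a seller share trades $\omega_1,\dots,\omega_4$. The buyer can use at most one of $\omega_1,\omega_2$ and at most one of $\omega_3,\omega_4$, and values each trade at 3. The seller can supply at most one of $\omega_2,\omega_3$ and at most one of $\omega_1,\omega_4$. Her cost is 1 for $\omega_4$ and 0 for the other trades. Both agents are FS, and both break ties toward the higher index. Each column below is the BR to the previous one, so the dynamic cycles.

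| | $\sigma^s$ | $\sigma^b$ | $\sigma^s$ | $\sigma^b$ | $\sigma^s$ |
|---|---|---|---|---|---|
| $\omega_1$ | 2 | 1 | 1 | 1 | 2 |
| $\omega_2$ | 2 | 2 | 2 | 1 | 2 |
| $\omega_3$ | 1 | 1 | 2 | 1 | 1 |
| $\omega_4$ | 2 | 1 | 2 | 2 | 2 |

Here a price rise and a price cut chase each other around the four trades. They always reach the same agent together, so neither catches up with the other. The same can happen on longer cycles.

**Definition 3.** A *doubled cycle* consists of distinct agents $i_1,\dots,i_\ell$ with $\ell\ge2$ and $2\ell$ distinct trades, two of which are assigned to each index $j \pmod \ell$ and join $i_j$ to $i_{j+1}$. The directions of the trades are arbitrary.

For $\ell=2$ this means four parallel trades. So a network has no doubled cycle exactly when every pair of agents shares at most three trades and the pairs sharing at least two form a forest. Every cut of a doubled cycle contains at least four trades, so 3-sparse networks have none.

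**Proposition 4.** *On every network with a doubled cycle, there are an FSM and initial offers from which no BR sequence terminates. For any lexicographic tie-breaking rule, the valuations can be chosen to be integers.*

We now turn to convergence, which we prove in two stages. The first stage works on every network.

**Proposition 5.** *Every FSM has an equilibrium. We have $\rho\le3V+1$ if all values are finite, and $\rho\le V+2m(V+1)$ in general. After $O(n\log n+nm\rho)$ steps in expectation, the offers are in the main phase and within $\ell_\infty$-distance $4m$ of some equilibrium. They then stay within this distance of it forever.*

**Proposition 6.** *Suppose the network of an FSM has no doubled cycle. From main-phase offers within $\ell_\infty$-distance $4m$ of an equilibrium, the dynamic reaches an equilibrium in $O(n^5m^5)$ expected steps. Without parallel trades, the bound is $O(n^2m^4)$.*

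To prove Proposition 6, we place a positive *token* on each offer that its owner would like to raise, and a negative token on each offer she would like to lower. A BR passes the agent's tokens to her neighbors. By full substitutability, tokens can vanish but never multiply.

A martingale argument shows that the sum of all offers changes only $O(m^4)$ times in expectation. So, apart from polynomially many steps, each agent sends each neighbor equally many positive and negative tokens. Without parallel trades this is impossible unless no tokens remain.

In general, tokens must then travel in pairs along the forest of parallel trades. A pair cannot travel far in a forest without turning back. As at most three trades join two agents, one token of the pair then returns along the trade on which it arrived. The last ingredient is that such *rebounds* are rare on every network: they occur in only $O(m^{5/2}\sqrt{T/n})$ of the first $T$ steps, in expectation.

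Propositions 4–6 together give our main result.

**Theorem 7.** *Fix a network with $n$ agents and $m$ trades.*

1. *Every FSM on the network converges almost surely, from all initial offers, if and only if the network has no doubled cycle.*
2. *In that case the expected number of BRs is $O(nm\rho+n^5m^5)$, and it is $O(nm\rho+n^2m^4)$ if there are no parallel trades. Here $\rho=O(V)$ if all values are finite, and $\rho=O(mV)$ otherwise.*

A doubled cycle is itself 4-sparse, so all $k$-sparse FSMs converge if and only if $k\le3$. The dependence on $\rho$ cannot be improved, since at least $\rho$ BRs are needed from main-phase offers. For example, $\Omega(V)$ BRs are needed if all values are close to 0 and all offers start at $V$.

On the remaining networks, non-convergence requires a near tie in welfare. The *welfare* of $\Psi\subseteq\Omega$ is $\sum_iv^i(\Psi\cap\Omega_i)$.

**Proposition 8.** *Consider an FSM on any network. If the welfare of some bundle exceeds that of every other bundle by at least $2m$, then the dynamic converges almost surely.*

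With step size $\varepsilon$, the required gap rescales to $2m\varepsilon$. So every FSM with a unique efficient bundle converges for all sufficiently small step sizes.

## 4 Discussion and Conclusion

Under full substitutability, density is no obstacle to convergence. Doubled cycles are the only topological obstacle, and without them convergence takes time polynomial in $n$, $m$ and $V$. This accounts for the convergence that Lock et al. observe in their buyer–seller and buyer–intermediary–seller experiments, whose networks have no parallel trades.

The obstacle arises because an agent revises all her offers at once. Suppose instead that each step revises one uniformly random offer. Then identity (3) below holds with $2m$ in place of $n$, and the proofs of Proposition 5 and Lemma 12 are otherwise unchanged. Every step that changes an offer now changes the sum of offers. So this variant converges on *every* network, in $O(m^2\rho+m^5)$ expected steps.

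We have not optimized the exponents in Theorem 7, and the true dependence on $n$ and $m$ remains open.

## References

- Akcoglu, M. A.; and Krengel, U. 1987. Nonlinear models of diffusion on a finite space. *Probability Theory and Related Fields* 76.
- Assadi, S.; Khanna, S.; Li, Y.; and Vohra, R. 2017. Fast convergence in the double oral auction. *ACM Transactions on Economics and Computation* 5.
- Bayati, M.; Borgs, C.; Chayes, J.; Kanoria, Y.; and Montanari, A. 2010. Bargaining dynamics in exchange networks. arXiv:1004.2079.
- Chen, B.; Fujishige, S.; and Yang, Z. 2016. Random decentralized market processes for stable job matchings with competitive salaries. *Journal of Economic Theory* 165.
- Finster, S.; Goldberg, P. W.; Lock, E.; and Tullii, M. 2026. Decentralized dynamics in trading networks. arXiv:2602.20868. First version titled *Decentralized trading networks: Equilibria and fairness*.
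- Fujishige, S.; and Yang, Z. 2003. A note on Kelso and Crawford's gross substitutes condition. *Mathematics of Operations Research* 28.
- Gul, F.; and Stacchetti, E. 1999. Walrasian equilibrium with gross substitutes. *Journal of Economic Theory* 87.
- Hatfield, J. W.; Kominers, S. D.; Nichifor, A.; Ostrovsky, M.; and Westkamp, A. 2013. Stability and competitive equilibrium in trading networks. *Journal of Political Economy* 121.
- Hatfield, J. W.; Kominers, S. D.; Nichifor, A.; Ostrovsky, M.; and Westkamp, A. 2019. Full substitutability. *Theoretical Economics* 14.
- Lock, E.; Evans, B. P.; Kreacic, E.; Bhatt, S.; Koppel, A.; Ganesh, S.; and Goldberg, P. W. 2025. Decentralized convergence to equilibrium prices in trading networks. *AAAI*. arXiv:2412.13972.
- Murota, K. 2003. *Discrete Convex Analysis*. SIAM.

## Appendix A: Proofs

### A.1 Markets with a doubled cycle

In the language of objects, an agent's BR on a trade with price $p$ is
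$$p+[\text{she wants the object}]-[\text{she is the buyer}],$$
where brackets denote indicators.

*Proof of Proposition 4.* Number the agents of the cycle modulo $\ell$ and its trades modulo $2\ell$, so that $\omega_j$ joins agent $j$, its *sender*, to agent $j+1$, its *receiver*. The trades then go twice around the cycle. Let $c_j=2$ if the sender of $\omega_j$ is its buyer, and $c_j=1$ otherwise.

Agent $j$ has two disjoint pairs of objects, $\{\omega_{j-1},\omega_j\}$ and $\{\omega_{j+\ell-1},\omega_{j+\ell}\}$. For each index $j$ modulo $2\ell$, give agent $j$ unit demand on $\{\omega_{j-1},\omega_j\}$, with value $5/2$ for $\omega_{j-1}$ and $1+c_j$ for $\omega_j$. That is, a subset of the pair is worth as much as its best element. Values add across the two pairs, all other objects are worth 0, and a constant is subtracted so that $v^j(\emptyset)=0$. Sums of unit-demand valuations on disjoint sets are $M^\natural$-concave, so with the tie-breaking perturbation this is an FSM.

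Suppose that on each $\omega_j$ the receiver offers $c_j$ and the sender offers $1+z_j$, where $z_j\in\{0,1\}$. Agent $j$ gains $3/2-z_{j-1}$ from $\omega_{j-1}$ alone, $1$ from $\omega_j$ alone, and at most $1/2$ from both or neither. So she wants only $\omega_{j-1}$ if $z_{j-1}=0$, and only $\omega_j$ if $z_{j-1}=1$. Her BR is therefore $c_{j-1}$ on $\omega_{j-1}$ and $1+z_{j-1}$ on $\omega_j$. The offers keep their form, and her BR performs
$$z_j\leftarrow z_{j-1},\qquad z_{j+\ell}\leftarrow z_{j+\ell-1}.$$

Start with $z_1=\dots=z_\ell=1$ and all other $z_j=0$. Every BR preserves the property that $z_j\ne z_{j+\ell}$ for all $j$. An equilibrium would need all $z_j$ to be equal, so none is reached.

No tie occurs on the cycle. To obtain integer valuations, replace $5/2$ by $2$ if the agent's rule favors holding $\omega_{j-1}$ over holding $\omega_j$, and by $3$ otherwise. Her choices are unchanged. ∎

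### A.2 Best responses as a monotone map

A *slot* is a pair $a=(i,\omega)$ with $\omega\in\Omega_i$, and $\bar a$ denotes the other slot of the same trade. There are $2m$ slots. We shift buying offers by one half: $x_a=\sigma^i_\omega+\frac12$ if $i$ is the buyer, and $x_a=\sigma^i_\omega$ otherwise. We call $x$ the *state*. The main phase is the condition $|x_a-x_{\bar a}|=\frac12$ for all $a$.

Let $Y^i(p)$ be the set of objects that $i$ wants at shifted prices $p$. The shift only adds a linear term to $f^i$, so Definition 1 still applies. We also write $Y^i(x)$ for this set at the prices facing $i$ in state $x$. For buyers and sellers alike, the BR is now
$$R^i(p)=p+\mathbf 1_{Y^i(p)}-\tfrac12\mathbf 1. \tag{1}$$

Let $R(x)$ collect the BRs of all agents to $x$. The equilibria are the fixed points of $R$. For $A\subseteq\Omega$, summing (1) over both slots of each trade in $A$ gives
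$$\sum_{a\text{ on }A}\big(R_a(x)-x_a\big)=\sum_i|Y^i(x)\cap A|-|A|. \tag{2}$$

Let $x(t)$ be the state after $t$ steps. Each step replaces $x_a$ by $R_a(x)$ with probability $1/n$. So for every function $g$,
$$\mathbb E\big[g(x_a(t+1))-g(x_a(t))\mid x(t)=x\big]=\tfrac1n\big(g(R_a(x))-g(x_a)\big). \tag{3}$$

Reversing every trade and negating every offer yields another FSM with the same dynamic. This replaces $x$ by $\frac12\mathbf 1-x$ and each wanted set by its complement. We call this *symmetry*.

Below, $e_\omega$ is a unit vector, and $z^+$ and $z^-$ are the positive and negative parts of $z$.

**Lemma 9.** *Fix an FS agent with wanted sets $Y(\cdot)$, and a set $A$ of objects.*

(a) *If $Y(p+\mathbf 1_A)\ne Y(p)$, then $|Y(p+\mathbf 1_A)\cap A|<|Y(p)\cap A|$.*

(b) *Either $Y(p+e_\omega)=Y(p)$, or $Y(p+e_\omega)$ arises from $Y(p)$ by removing $\omega$ and adding at most one other object.*

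(c) *$Y(p+\mathbf 1)\subseteq Y(p)$.*

(d) *Let $\alpha\ge0$ and $g\ge1$ be integers. If $p-q\ge\alpha+g$ on $A$ and $p-q\le\alpha$ off $A$, then $|Y(p)\cap A|\le|Y(q+g\mathbf 1_A)\cap A|$.*

*Proof.* (a) Each of the two sets is strictly better than the other at its own prices. Add the two inequalities.

(b) Let $Y=Y(p)$ and $Y'=Y(p+e_\omega)$ differ. By (a), $\omega\in Y\setminus Y'$. Definition 1 gives sets $Z=(Y\setminus\{\omega\})\cup\Phi$ and $Z'=(Y'\setminus\Phi)\cup\{\omega\}$ whose total value is at least that of $Y$ and $Y'$. Buying $Z'$ at $p$ and $Z$ at $p+e_\omega$ costs the same as buying $Y$ at $p$ and $Y'$ at $p+e_\omega$. So $Z$ is optimal at $p+e_\omega$, and $Z=Y'$ by uniqueness.

(c) Let $Y=Y(p+\mathbf 1)$ and $Y'=Y(p)$, and suppose $\omega\in Y\setminus Y'$. Take $Z,Z'$ from Definition 1 as above. Since $|Z|\le|Y|$, buying $Z$ at $p+\mathbf 1$ and $Z'$ at $p$ costs no more than buying $Y$ and $Y'$ at those prices. So $Z\neq Y$ is optimal at $p+\mathbf 1$, contradicting uniqueness.

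(d) By (c), $Y(q+g\mathbf 1_A+\alpha\mathbf 1)\subseteq Y(q+g\mathbf 1_A)$. We reach $p$ from $q+g\mathbf 1_A+\alpha\mathbf 1$ by unit increases on $A$ and unit decreases off $A$. By (b), none of these increases the number of wanted objects in $A$. ∎

**Lemma 10.** *Each $R^i$ is monotone and satisfies $\|(R^i(p)-R^i(q))^\pm\|_1\le\|(p-q)^\pm\|_1$. The same holds for $R$. Moreover, $R(x+\mathbf 1)\le R(x)+\mathbf 1$. Consequently, neither $R$ nor a step of the dynamic increases the $\ell_\infty$-distance to any equilibrium.*

*Proof.* By (1) and Lemma 9(b), $R^i(p+e_\omega)-R^i(p)$ is zero or a unit vector. This gives monotonicity. Also $R^i(p)\le R^i(\max(p,q))$, and $\max(p,q)$ is reached from $q$ by $\|(p-q)^+\|_1$ unit increases. This gives the bound on positive parts, and exchanging $p$ and $q$ gives the other bound. Summing over agents gives both for $R$.

The inequality $R(x+\mathbf 1)\le R(x)+\mathbf 1$ is Lemma 9(c). Together with monotonicity, it shows that $R$ maps each box $[x^*-D\mathbf 1,x^*+D\mathbf 1]$ into itself, for every equilibrium $x^*$ and integer $D\ge0$. A step replaces some coordinates of $x$ by those of $R(x)$, so it also stays in the box. ∎

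### A.3 Approaching an equilibrium

**Lemma 11.** *There is an equilibrium whose unshifted offers lie in $[-W,W]$, where $W=2V+1$ if all values are finite and $W=2m(V+1)$ in general.*

*Proof.* Apply $R$ and then clip every unshifted offer to $[-W,W]$. This is a monotone map on a finite lattice, so it has a fixed point $x$. In $x$, the two offers on each trade differ by at most 1.

Suppose $R(x)\ne x$. By symmetry, we may assume $R_a(x)>x_a$ for some slot $a=(i,\omega)$. The offer in $a$ is then $W$, and agent $i$ wants $\omega$ at price $W$. If all values are finite, this contradicts $W>2V$.

In general, let $g=V+1\geq 2$. One of the $2m$ offers equals $W=2mg$. So one of the $2m$ open intervals $(\alpha,\alpha+g)$ with $\alpha\in\{0,g,\dots,W-g\}$ contains no offer. The offers above this interval are exactly the offers on some set $A$ of trades, and $\omega\in A$. None of them is clipped from below, so $R(x)\ge x$ on their slots, strictly at $a$. By (2), $\sum_j|Y^j(x)\cap A|>|A|$.

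Let $Z^j$ be the set of objects that agent $j$ holds without trading, so $f^j(Z^j)=0$. At unshifted prices $g\mathbf 1_A$, she prefers $Z^j$ to every set with more objects in $A$, because $g>V$. Lemma 9(d), with $q$ the zero unshifted prices, gives $|Y^j(x)\cap A|\le|Z^j\cap A|$. The right-hand sides sum to $|A|$, a contradiction. ∎

*Proof of Proposition 5.* Lemma 11 gives existence and the bounds on $\rho$. The main phase begins after $O(n\log n)$ expected steps. By Lemma 10, the distance to the nearest equilibrium is then still at most $\rho$. Lemma 10 also gives the last claim of the proposition.

Let $\Lambda(x)$ be the Euclidean distance from $x$ to the nearest equilibrium. Consider a main-phase state $x$ that is not within $\ell_\infty$-distance $4m$ of any equilibrium. Let $x^*$ attain $\Lambda(x)$, and set $d=x-x^*$ and $d'=R(x)-x^*$. These are integer vectors with $|d_a-d_{\bar a}|\le1$ and $|d'_a-d_a|\le1$. By symmetry, assume $L:=\max_ad_a=\|d\|_\infty>4m$.

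For integers $k\ge0$, put $M_k(d)=\sum_a(d_a-k)^+$. Lemma 10 gives $R(x^*+k\mathbf 1)\le x^*+k\mathbf 1$, and so
$$M_k(d')\le\big\|\big(R(x)-R(x^*+k\mathbf 1)\big)^+\big\|_1\le M_k(d). \tag{4}$$

Call $k\in\{1,\dots,L-1\}$ *free* if no entry of $d$ equals $k$. At least $L-2m\ge L/2$ values are free. We claim that (4) is strict for every free $k$.

The slots with $d_a>k$ are both slots of each trade in some nonempty set $A$. On these slots $d'_a\ge k$, and elsewhere $d'_a\le k$. So by (2),
$$M_k(d')-M_k(d)=\sum_i|Y^i(x)\cap A|-|A|.$$
Let $\tilde x$ arise from $x^*$ by adding 1 on all slots of $A$. It is closer to $x$ than $x^*$ is, so it is not an equilibrium. By (1), some agent therefore has $Y^i(\tilde x)\ne Y^i(x^*)$. Now Lemma 9(d) with $\alpha=k-1$ and $g=1$, Lemma 9(a), and (2) at $x^*$ give in turn
$$\sum_i|Y^i(x)\cap A|\le\sum_i|Y^i(\tilde x)\cap A|<\sum_i|Y^i(x^*)\cap A|=|A|.$$
This proves the claim.

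For integer vectors, $\|d^+\|_2^2=M_0(d)+2\sum_{k\ge1}M_k(d)$. Hence $\|(d')^+\|_2^2\le\|d^+\|_2^2-L$. The symmetric version of (4) gives $\|(d')^-\|_2\le\|d^-\|_2$. By (3), the next step reduces the squared distance to $x^*$ by at least $L/n\ge\Lambda(x)/(n\sqrt{2m})$ in expectation.

By concavity of the square root, $\Lambda$ falls by at least $1/(2n\sqrt{2m})$ in expectation. At the start of the main phase, $\Lambda\le\sqrt{2m}\,\rho$. So the expected number of steps taken from such states is at most $4nm\rho$. ∎

### A.4 Reaching an equilibrium

In this subsection, $x(0)$ is in the main phase and within $\ell_\infty$-distance $4m$ of an equilibrium $x^*$. By Lemma 10, every $x(t)$ and $R(x(t))$ is also within this distance of $x^*$. Lemmas 12–15 hold on every network.

**Lemma 12.** *The expected number of steps that change $\sum_ax_a$ is at most $128m^4$.*

*Proof.* Let $P_t=\|(x(t)-x^*)^+\|_1$. This is an integer between 0 and $B=8m^2$. By (3) and Lemma 10, it is a supermartingale. Hence
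$$\mathbb E\big[(B-P_{t+1})^2-(B-P_t)^2\big]\ge\mathbb E\big[(P_{t+1}-P_t)^2\big]\ge\Pr[P_{t+1}\ne P_t].$$
Summing over $t$ shows that $P_t$ changes at most $B^2$ times in expectation. The same holds for $\|(x(t)-x^*)^-\|_1$, and a change in $\sum_ax_a$ changes one of the two. ∎

The entries of $r=R(x)-x$ lie in $\{-1,0,1\}$. Agent $i$ has a *positive* or *negative token* on $\omega$ if $r_{(i,\omega)}$ is $1$ or $-1$, respectively. By (1), a positive token means that she wants $\omega$ and has the lower shifted offer on it. A negative token means that she does not want $\omega$ and has the higher one.

The equilibria are the states without tokens. A step is *effective* if the selected agent has a token. She then *sends* each token to her counterpart on that trade.

**Lemma 13.** *No step increases the number of tokens. In a step that preserves this number, the selected agent loses all her tokens. Every other agent keeps her tokens, and gains exactly as many positive and as many negative tokens as are sent to her.*

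*Proof.* The prices facing the selected agent do not change, so her tokens disappear. For another agent $j$, let $\xi$ be the change in her prices, which records the tokens sent to her. Let $\xi'$ be the resulting change in her BR. Her part $r^j$ of $r$ becomes $r^j+\xi'$, and $\|(\xi')^\pm\|_1\le\|\xi^\pm\|_1$ by Lemma 10. So
$$\|r^j+\xi'\|_1\le\|r^j\|_1+\|\xi'\|_1\le\|r^j\|_1+\|\xi\|_1 .$$
Summing over $j$ proves the first claim.

If the number of tokens is preserved, equality holds throughout. Then $\|(\xi')^\pm\|_1=\|\xi^\pm\|_1$, and $\xi'$ cancels no entry of $r^j$. ∎

Call a step *lossy* if it reduces the number of tokens. There are at most $2m$ lossy steps. Let $N_{ij}$ be the number of positive tokens minus the number of negative tokens that $i$ has on her trades with $j$. A state is *paired* if $N_{ij}=0$ for all $i,j$.

**Lemma 14.** *The expected number of times $t$ at which $x(t)$ is not paired is $O(n^2m^4)$.*

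*Proof.* Call a state *unbalanced* if $\sum_jN_{ij}\ne0$ for some $i$. Selecting that agent changes $\sum_ax_a$, and this happens with probability $1/n$. By Lemma 12, the expected number of times spent in unbalanced states is at most $128nm^4$.

Now consider a state that is neither unbalanced nor paired, say with $N_{ij}\ne0$. With probability $1/n$, agent $i$ is selected. By Lemma 13, that step is lossy or leads to a state that is unbalanced at $j$. So the expected number of times spent in such states is at most $n(2m+128nm^4)$. ∎

Consider a token on $\omega$, and let $p$ be the prices facing the counterpart $j$ of its owner. A positive token *rebounds* if $\omega\in Y^j(p+e_\omega)$. A negative token *rebounds* if $\omega\notin Y^j(p-e_\omega)$.

**Lemma 15.** *Among the first $T$ steps, the expected number in which the selected agent has a rebounding token is at most $50\,m^{5/2}\sqrt{T/n}$.*

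*Proof.* Let $\mu$ be the average of the distributions of $x(0),\dots,x(T-1)$, and let $\eta=n/T$. Sum (3) over $t<T$, with $g$ the indicator of $[k,\infty)$. This gives
$$\big|\mu(x_a\ge k)-\mu(R_a(x)\ge k)\big|\le\eta\qquad\text{for all }a\text{ and }k. \tag{5}$$

We first show that $R$ almost preserves distances under $\mu$. For states $x,x'$ in which agent $j$ faces prices $p,p'$, define
$$\delta_j(x,x')=\|p-p'\|_1-\|R^j(p)-R^j(p')\|_1\ge0 .$$
Then $\sum_j\delta_j=\|x-x'\|_1-\|R(x)-R(x')\|_1$.

Draw $x$ and $x'$ independently from $\mu$. We have $\mathbb E|x_a-x'_a|=\sum_k2F(k)(1-F(k))$, where $F(k)=\mu(x_a\ge k)$ and $k$ runs over the possible values of slot $a$. The same formula holds with $R_a(x)$ in place of $x_a$. Only the $8m$ values $k\in(x_a^*-4m,x_a^*+4m]$ contribute. By (5), corresponding terms differ by at most $2\eta$. Summing over the $2m$ slots,
$$\sum_j\mathbb E\,\delta_j\le32\eta m^2. \tag{6}$$

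Next, fix a slot $a=(i,\omega)$ with counterpart $j$, and define three sets of states:

- $\mathcal A_k$: $x_a=k$, and $i$ has a rebounding positive token on $\omega$;
- $\mathcal B_k$: $x_a=k+1$ and $R_{\bar a}(x)=k+\frac12$;
- $\mathcal C_k$: $x_a=k+1$ and $x_{\bar a}=k+\frac12$.

Both $R_{\bar a}(x)$ and $x_{\bar a}$ lie in $\{x_a-\frac12,x_a+\frac12\}$. Therefore
$$\mu(\mathcal B_k)=\mu(x_a\ge k+1)-\mu\big(R_{\bar a}(x)\ge k+\tfrac32\big),$$
$$\mu(\mathcal C_k)=\mu(x_a\ge k+1)-\mu\big(x_{\bar a}\ge k+\tfrac32\big).$$
So (5) gives $\mu(\mathcal C_k)\le\mu(\mathcal B_k)+\eta$.

From $\mathcal A_k$, the process enters $\mathcal C_k$ with probability at least $1/n$. It leaves $\mathcal C_k$ only if $i$ or $j$ is selected, which has probability $2/n$. The number of entries exceeds the number of exits by at most one. Hence $\mu(\mathcal A_k)\le2\mu(\mathcal C_k)+\eta$, and so
$$\mu(\mathcal A_k)\le2\mu(\mathcal B_k)+3\eta. \tag{7}$$

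Now let $x\in\mathcal A_k$ and $x'\in\mathcal B_k$, with prices $p,p'$ facing $j$. Since $\omega\in Y^j(p+e_\omega)$, Lemma 9(b) gives $Y^j(p+e_\omega)=Y^j(p)$. Thus $R^j(p+e_\omega)=R^j(p)+e_\omega$, and $R^j_\omega(p)=k+\frac12=R^j_\omega(p')$. As $p'_\omega=p_\omega+1$, Lemma 10 yields
$$\|R^j(p)-R^j(p')\|_1=\|R^j(p+e_\omega)-R^j(p')\|_1-1\le\|p+e_\omega-p'\|_1-1=\|p-p'\|_1-2 .$$
So $\delta_j\ge2$ on each set $\mathcal A_k\times\mathcal B_k$. The sets $\mathcal A_k$ are disjoint, and (7) gives
$$\sum_k\mu(\mathcal A_k)^2\le\sum_k2\mu(\mathcal A_k)\mu(\mathcal B_k)+3\eta\le\mathbb E\,\delta_j+3\eta .$$
By symmetry, the same bound holds for rebounding negative tokens.

Finally, sum over all slots and both signs. Each $j$ is the counterpart of at most $m$ slots. So by (6), the sum of the squares $\mu(\mathcal A_k)^2$ is at most $2m\cdot32\eta m^2+12\eta m\le76\eta m^3$. At most $2m\cdot2\cdot8m=32m^2$ of its terms are nonzero. By Cauchy–Schwarz, the sum of all the $\mu(\mathcal A_k)$ is at most $50m^{5/2}\sqrt\eta$. The expected number of steps in the lemma is at most $T/n$ times this sum. ∎

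Call a step *exceptional* if it is lossy, or starts or ends in a state that is not paired, or selects an agent with a rebounding token.

**Lemma 16.** *If the network has no doubled cycle, then any run of consecutive non-exceptional steps contains at most $n(n-1)$ effective steps.*

*Proof.* Let $\mathcal F$ be the forest joining the pairs of agents that share at least two trades. No pair shares more than three. So in a paired state, the tokens of $i$ on her trades with $j$ are either absent or consist of one positive and one negative token. In the second case call $(i,j)$ *loaded*. Then $ij$ is an edge of $\mathcal F$.

Let $h(i,j)$ be the number of agents in the component of $j$ in $\mathcal F-ij$. Let $H$ be the sum of $h$ over all loaded pairs. Since $h(i,j)+h(j,i)\le n$, we have $0\le H\le n(n-1)$. It suffices to show that every effective non-exceptional step reduces $H$.

Suppose $i$ is selected and $(i,j)$ is loaded, with a positive token on $\omega$ and a negative token on $\varphi$. The prices facing $j$ change from $p$ to $p'=p+e_\omega-e_\varphi$. By Lemma 13, $j$ gains a positive token on some trade $\omega'$ and a negative token on some $\varphi'\ne\omega'$. The states before and after the step are paired, so $\omega'$ and $\varphi'$ join $j$ to the same agent $j'$.

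We claim that $j'\ne i$. After the step, $j$ has the lower shifted offer on $\omega$ and the higher one on $\varphi$. Hence $\varphi'\ne\omega$ and $\omega'\ne\varphi$. If $j'=i$, the trades $\omega,\varphi,\omega',\varphi'$ are all parallel and so cannot be distinct. This leaves two cases.

- If $\omega'=\omega$, then $j$ wants $\omega$ at $p'$. By Lemma 9(b), she still wants it at $p'+e_\varphi=p+e_\omega$. So the positive token of $i$ rebounds.
- If $\varphi'=\varphi$, then $j$ does not want $\varphi$ at $p'$. By Lemma 9(b), she does not want it at $p'-e_\omega=p-e_\varphi$ either. So the negative token of $i$ rebounds.

Both cases are excluded, which proves the claim. The step thus replaces each loaded pair $(i,j)$ by a loaded pair $(j,j')$ with $j'\ne i$, and it loads no other pair. As $\mathcal F$ is a forest, $h(j,j')<h(i,j)$. ∎

*Proof of Proposition 6.* Without parallel trades, every paired state is an equilibrium, and Lemma 14 gives the bound $O(n^2m^4)$.

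In general, let $E_T$ be the number of exceptional steps among the first $T$. By Lemmas 13–15,
$$\mathbb E[E_T]=O(n^2m^4)+50m^{5/2}\sqrt{T/n}.$$
By Lemma 16, at most $n^2(1+E_T)$ of the first $T$ steps are effective. On the other hand, a step from a non-equilibrium state is effective with probability at least $1/n$, and equilibria are absorbing. Hence
$$\frac Tn\Pr[x(T)\text{ is not an equilibrium}]\le n^2\big(1+\mathbb E[E_T]\big).$$

This probability is therefore $O\big(n^5m^4/T+(nm)^{5/2}/\sqrt T\big)$. It is at most $\frac12$ for $T=Cn^5m^5$, where $C$ is a large absolute constant. The state $x(T)$ again satisfies the hypothesis of this subsection. So we can repeat the argument, and the expected number of steps is at most $2T$. ∎

### A.5 Markets with a welfare gap

We use the following result of Hatfield et al. (2013, Theorems 1 and 3). In an FSM, for every welfare-maximizing bundle $\Psi^*$, there are real prices at which $\Psi^*_i:=\Psi^*\cap\Omega_i$ maximizes the utility of each agent $i$.

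*Proof of Proposition 8.* Let $\Psi^*$ be the bundle in the statement. Add $|\Psi\triangle\Psi_i^*|-|\Psi^*_i|$ to each $v^i(\Psi)$. This term is additive, so the agents remain FS. It raises the welfare of any bundle relative to $\Psi^*$ by at most $2m$, so $\Psi^*$ still maximizes welfare. The quoted result gives prices $\pi$ such that, for the original valuations,
$$u^i(\Psi^*_i,\pi)-u^i(\Psi,\pi)\ge|\Psi\triangle\Psi_i^*|\qquad\text{for all }i\text{ and }\Psi\subseteq\Omega_i. \tag{8}$$

Define real reference offers as follows. On $\omega\in\Psi^*$, both agents offer $\pi_\omega$. On every other trade, the buyer offers $\pi_\omega-\frac12$ and the seller offers $\pi_\omega+\frac12$. Compared with $\pi$, this only makes trades outside $\Psi^*$ less attractive. So (8) also holds at the prices these offers present to each agent.

Let $z$ be the shifted reference offers. Fix an agent $i$, let $q$ be the prices she faces in $z$, and let $y^*$ be the indicator vector of the objects she holds under $\Psi^*$. Her own offers in $z$ are $z^i=q+y^*-\frac12\mathbf 1$.

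Suppose she faces prices $p$, and let $y=\mathbf 1_{Y^i(p)}$. Optimality of $y$ at $p$ and (8) give $\langle p-q,\,y^*-y\rangle\ge\|y-y^*\|_1$. By (1),
$$\|R^i(p)-z^i\|_2^2=\|p-q+y-y^*\|_2^2\le\|p-q\|_2^2-\|y-y^*\|_1 .$$

Sum over agents and apply (3). It follows that $\|x(t)-z\|_2^2$ is a nonnegative supermartingale. It falls by at least $1/n$ in expectation whenever some agent does not demand $\Psi^*_i$. So almost surely, from some time on, every agent $i$ demands $\Psi_i^*$. Once each agent has been selected after that time, the two offers agree on $\Psi^*$, and the seller's offer exceeds the buyer's by 1 elsewhere. These offers form an equilibrium. ∎
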